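\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\m}{\mathsf{m}}

\begin{document}

\title{Hidden spins and restoration of the $g$-measure property for one-dimensional Gibbs measures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every translation-invariant Gibbs measure on $\Z$ with finitely many spin values is obtained from a $g$-measure on a larger finite alphabet by forgetting one coordinate. This includes the low-temperature phases of Dyson models. One continuous, strictly positive $g$-function serves for all phases, and its $g$-measures project exactly onto the invariant Gibbs measures. No decay rate, correlation inequality or condition on the temperature is needed. We also show that discarding a null set cannot replace the hidden spins: there are arbitrarily weak summable interactions whose unique Gibbs measure has one-sided conditional probabilities that are discontinuous at every past.
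\end{abstract}

\section{Introduction}

A one-dimensional spin system can be specified by the law of a spin given all the others, or by its law given the spins to its left. When these conditional probabilities are positive and continuous, the first choice leads to Gibbs measures and the second to $g$-measures. For Markov chains the two descriptions agree, but with long-range dependence they separate. Fern\'andez, Gallo and Maillard \cite{FGM} found a $g$-measure which is not Gibbs. Bissacot, Endo, van Enter and Le Ny \cite{BEEL} then proved, for a range of decay exponents, that the low-temperature phases of Dyson models are not $g$-measures. In their example a remote part of the past selects the phase of the future by entropic repulsion, and the future hands this information back to the origin.

It remains to ask whether a long-range Gibbs measure has any sequential description with fading memory. The theory of non-Gibbsian measures suggests two repairs. One may ask for continuity only outside a null set, as in Dobrushin's restoration program. Or one may regard the discontinuity as the trace of variables that have been summed over, as for renormalized measures \cite{EFS}, and try to put such variables back.

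We decide both questions. The second repair always works: finitely many hidden states per site turn any invariant Gibbs measure into a $g$-measure. In particular, every coexistence of invariant phases in one dimension is the image of a non-uniqueness of $g$-measures, the phenomenon discovered by Bramson and Kalikow \cite{BK}. The first repair can fail at every configuration, even without a phase transition.

The positive result has a simple source. The outside of a long block carries only a sub-extensive amount of information about the block. This information can be written into the sequence long before it is needed, by a very small bias on each symbol, so that the recent past contains a provisional copy of the near future. The work lies in doing this exactly, on a fixed finite alphabet, and with continuity at \emph{all} pasts.

{\bf Warning:} The construction gives no useful bound on the modulus of continuity of the $g$-function, and the hidden alphabet is large. The counterexample uses many-body interactions.

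\section{Definitions, notation and main results}

\subsection{Gibbs measures and Dyson models}

Let $A$ be a finite set with at least two elements, $\Omega=A^\Z$, and $S$ the left shift. Intervals of sites are intervals of integers. A \emph{Gibbs specification} is a consistent, translation-invariant family of kernels $\gamma_\Lambda(w|\sigma)$, with $\Lambda$ finite and $w\in A^\Lambda$, which are strictly positive and continuous in $\sigma_{\Lambda^c}$. We put $\delta=\min\gamma_{\{0\}}>0$ and write $\G(\gamma)$ for the set of \emph{translation-invariant} measures having these conditional probabilities. This set is non-empty, and its elements have full support.

Every translation-invariant interaction with $\|\Phi\|=\sum_{X\ni0}\|\Phi_X\|_\infty<\infty$ defines such a specification through the weights $\exp\sum_X\Phi_X$, in which we have absorbed the factor $-\beta$. Dyson models \cite{Dy} correspond to $A=\{-1,1\}$ and $\Phi_{\{i,j\}}=\beta|i-j|^{-\alpha}\sigma_i\sigma_j$ with $\alpha>1$.

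We use two consequences of continuity. The first is
\begin{equation}\label{surface}
s(n):=\sup_{w,\sigma,\sigma'}\log\frac{\gamma_{[1,n]}(w|\sigma)}{\gamma_{[1,n]}(w|\sigma')}=o(n).
\end{equation}
Indeed, by changing one letter at a time, $\gamma_{[1,n]}(w|\sigma)/\gamma_{[1,n]}(w'|\sigma)$ becomes a product of $n$ single-site ratios. The dependence of the logarithm of such a ratio on $\sigma$ tends uniformly to zero with the distance of its site from the ends of the interval. Normalizing gives \eqref{surface}.

Secondly, let $\mu\in\G(\gamma)$ and let $F$ be continuous. Overwriting the spins in a finite set $\Lambda$ by a word $w$ maps the measure $F\mu$ to the measure with $\mu$-density
\begin{equation}\label{overwrite}
\one\{\sigma_\Lambda=w\}\sum_{v\in A^\Lambda}F(v\sigma_{\Lambda^c})\,\frac{\gamma_\Lambda(v|\sigma)}{\gamma_\Lambda(w|\sigma)} .
\end{equation}
This density is continuous and does not depend on $\mu$.

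\subsection{$g$-measures and their factors}

\begin{definition}[\cite{Ke}]
A $g$-function on a finite alphabet $O$ is a continuous, strictly positive probability kernel $g(o|\omega_{<0})$ from $O^{(-\infty,0)}$ to $O$. A $g$-measure is a translation-invariant measure on $O^\Z$ for which $g$ is a version of the conditional law of $\omega_0$ given $\omega_{<0}$.
\end{definition}

Gibbs measures are known to be $g$-measures under conditions of fast decay or weak coupling \cite{Wa,FM}; see \cite{BFV,En} for comparisons of the two notions. The classical route goes through a continuous eigenfunction of the transfer operator. For Dyson models with $\alpha\le3/2$ there is no positive one at any $\beta>0$ \cite{Ru}.

Forgetting a coordinate can destroy the $g$-measure property: Johansson, \"Oberg and Pollicott \cite{JOP} built an example from a one-sided Dyson model. We ask the inverse question. Its closest precedents are the extension theorems for uniform martingales, proved for zero-entropy processes with a finite alphabet \cite{KKW} and for aperiodic processes with a countable alphabet \cite{Ka}. Those concern measure-theoretic extensions and do not require positivity. Here the alphabet must be finite, the kernel positive, and the original spin one of the coordinates.

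\subsection{Transducers and main results}

Put $\kappa=\log(8/\delta)$, fix a finite set $B$ with $|B|\ge e^{2500\kappa}$, and let $O=A\times B$. We interpolate between two-sided and one-sided kernels as follows.

\begin{definition}
A \emph{transducer} with memory $R$ is a continuous, strictly positive probability kernel $P(o|\zeta)$ from states $\zeta=(\sigma,r)\in\Omega\times B^R$ to $O$. It defines a Markov chain: draw $o=(a,b)$, overwrite $\sigma_0$ by $a$, shift $\sigma$, and append $b$ to $r$ while dropping the oldest symbol. The new state is denoted $\zeta o$. The \emph{leak} of $P$ is
\[
\lambda(P)=\sup\big\{|\log P(o|\sigma,r)-\log P(o|\sigma',r)|:\ \sigma_{<0}=\sigma'_{<0}\big\}.
\]
We call $P$ \emph{exact} if its chain has an invariant measure with a continuous density $q(\sigma,r)>0$ with respect to $\mu\otimes(\text{counting measure})$, where $\mu\in\G(\gamma)$.
\end{definition}

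One should think of $\sigma_{<0}$ as the spins already emitted, of $r$ as the recent hidden symbols, and of $\sigma_{\ge0}$ as a provisional future supplied from outside. A transducer with zero leak is a $g$-function.

By \eqref{overwrite} and full support, invariance is a pointwise identity between continuous functions in which $\mu$ does not appear. Exactness therefore does not depend on the choice of $\mu$. The heat-bath sweep
\[
P_0(a,b|\sigma,r)=\gamma_{\{0\}}(a|\sigma)/|B|
\]
is exact, with $q$ constant. Our key lemma says that the leak can always be reduced. When comparing transducers we regard them as functions of the whole hidden past.

\begin{lemma}\label{key}
Let $P$ be an exact transducer with $|\log(|B|P)|\le\kappa-1$, and let $\theta>0$. There is an exact transducer $P'$ with $\lambda(P')\le\theta$ and the following property. For every state $(\sigma,r)$ there is $\tilde\sigma$ with $\tilde\sigma_{<0}=\sigma_{<0}$ and
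\[
|\log P'(o|\sigma,r)-\log P(o|\tilde\sigma,r)|\le\theta\qquad\text{for all }o\in O.
\]
\end{lemma}

Iterating the lemma gives our main result.

\begin{theorem}\label{main}
Let $\gamma$ be a Gibbs specification on $A^\Z$, and let $B$ be a finite set with $|B|\ge(8/\delta)^{2500}$. There is a $g$-function on $A\times B$ such that the marginals on $A^\Z$ of its $g$-measures are exactly the elements of $\G(\gamma)$. In particular, every translation-invariant Gibbs measure is a one-block factor of a $g$-measure on a finite alphabet.
\end{theorem}

\begin{corollary}
For every $\alpha>1$ and $\beta>0$, the plus and minus phases of the Dyson model are marginals of $g$-measures for one and the same $g$-function.
\end{corollary}

The second theorem shows that the hidden coordinate cannot be traded for an exceptional set of pasts.

\begin{theorem}\label{nowhere}
For every $\varepsilon>0$ there is a translation-invariant interaction on $\{-1,1\}^\Z$ with $\|\Phi\|\le\varepsilon$ which has exactly one Gibbs measure $\mu$, and for which no version of $\mu(\sigma_0=1|\sigma_{<0})$ is continuous at any point. The mirror image of $\mu$ is a $g$-measure.
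\end{theorem}

{\bf Remark 1:} Everywhere discontinuous one-sided kernels are studied in \cite{FGP}, where almost sure continuity is related to representations by random contexts. Theorem \ref{nowhere} places such a kernel inside the Gibbs class. It also shows that a Gibbsian $g$-measure need not remain a $g$-measure when time is reversed.

{\bf Remark 2:} Several tools below are borrowed. Transmitting a sample through its index in a random list is familiar from channel simulation and importance sampling \cite{Cu,CD}. Markers come from finitary coding \cite{KS}. Our reduction of auxiliary randomness is in the spirit of \cite{Ne}, and a lacunary hierarchy of weak biases is the mechanism of \cite{BK}. Pathologies of many-body interactions of small norm go back to \cite{DM}.

\section{Resampling the future by weak biases}

In this section and the next we fix $\mu\in\G(\gamma)$, a transducer $P$ as in Lemma \ref{key}, and $\theta\in(0,1/4]$. Let $\Pi$ be the invariant measure of $P$, normalized to be a probability. For integers $p,D\ge1$ put $\Lambda=[D,D+2p)$. Under $\Pi$, the conditional law of $\sigma_\Lambda$ given the rest of the state $\zeta=(\sigma,r)$ is
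\[
\pi_\zeta(z)\ \propto\ \gamma_\Lambda(z|\sigma)\,q(z\sigma_{\Lambda^c},r),\qquad z\in A^{2p}.
\]
We first show that a slightly perturbed chain can announce an exact sample of $\pi_\zeta$. The sample is read from the emitted symbols and some independent noise, without looking at $\sigma_{\ge0}$.

\begin{proposition}\label{steer}
There is $p$ such that, for all large $D$, one can find a finite set $U_0$, a map $\mathsf z:(U_0\times O)^p\to A^{2p}$, and continuous functions $\Delta_i(o|\zeta,u_1,\dots,u_i)$, $1\le i\le p$, satisfying $|\Delta_i|\le\theta$ and $\sum_oP(o|\zeta)\Delta_i(o|\zeta,\dots)=0$, with the following property.

Start from any state $\zeta_0$. For $i=1,\dots,p$, draw $u_i$ uniformly from $U_0$, draw $o_i$ with probabilities
\[
P(o|\zeta_{i-1})\big(1+\Delta_i(o|\zeta_{i-1},u_1,\dots,u_i)\big),
\]
and put $\zeta_i=\zeta_{i-1}o_i$. Then $(\zeta_i)$ has the law of the unperturbed chain. Given $o_1,\dots,o_p$, the word $\mathsf z$ has law $\pi_{\zeta_p}$.
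\end{proposition}

\begin{proof}
The first $p-1$ steps transmit an approximate sample, and the last step corrects its law.

\emph{Parameters.} Put $\epsilon=\theta\min P$. Choose a law $\nu_0$ on $A^{2p}$ with rational weights, within a factor $2$ of $\gamma_{[1,2p]}(\cdot|\sigma)$ for some $\sigma$. Set
\[
H=\lceil4e^{s(2p)}\rceil,\qquad \tau=\frac1{2H|O|},\qquad M=\big\lceil(288H^3/\epsilon\tau)^2\big\rceil .
\]
By \eqref{surface}, $H$, $1/\tau$ and $M$ are $e^{o(p)}$. We can therefore fix $p$ so that
\begin{equation}\label{choicep}
M^2\exp\big(-(p-1)\epsilon^2/8|O|^2\big)\le\epsilon\tau/4 .
\end{equation}

As $D\to\infty$, the dependence of $\log q$ on $\sigma_\Lambda$ and the dependence of $\gamma_\Lambda$ on $\sigma_{<0}$ vanish uniformly. For large $D$ we thus have $1/H\le\pi_\zeta/\nu_0\le H$. Moreover, there is a probability vector $\nu=\nu_\zeta$ with rational entries, depending on finitely many coordinates of $\sigma_{\ge0}$ only, such that
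\begin{equation}\label{target}
\Big|\nu_\zeta-\frac{\pi_\zeta-\tau\nu_0}{1-\tau}\Big|\le\frac{\epsilon\tau}2\,\nu_0 .
\end{equation}
The ratio $f=\nu/\nu_0$ lies in $[1/(4H),3H]$. From now on $\nu$ means $\nu_{\zeta_p}$. It can be computed from any of $\zeta_0,\dots,\zeta_p$, and it takes finitely many values.

\emph{The noise.} Each $u_i$ contains the following independent items:
\begin{itemize}
\item a uniform symbol $o_i^*\in O$ and uniform signs $c_i(1),\dots,c_i(M)$;
\item a list $z_1,\dots,z_M$ of independent samples of $\nu_0$, together with an index $I_\nu$ for each possible $\nu$, chosen with probabilities proportional to $f(z_1),\dots,f(z_M)$;
\item a further sample $z^*$ of $\nu_0$, and a bit $\iota$ equal to $1$ with probability $1/(2H)$.
\end{itemize}
All probabilities are rational, so these items are functions of a uniform variable on a finite set $U_0$. We use the list and the index $I=I_\nu$ of $u_1$, and the pair $(z^*,\iota)$ of $u_p$.

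\emph{The biases.} The function
\[
\chi_i(o)=\frac{\one\{o=o_i^*\}-P(o_i^*|\zeta_{i-1})}{1-P(o_i^*|\zeta_{i-1})}
\]
has mean zero under $P(\cdot|\zeta_{i-1})$, equals $1$ at $o_i^*$, and is bounded by $1/\min P$. Define
\[
\Delta_i=\epsilon\,c_i(I)\,\chi_i\quad(i<p),\qquad \Delta_p=\iota\,\psi_{o_p^*}(z^*)\,\chi_p .
\]
The functions $\psi_o$ will be chosen below, with $|\psi_o|\le\epsilon$ and $\nu_0$-mean zero. For each fixed $o_i$, the factor $1+\Delta_i$ averages to $1$ over $c_i$, or over $z^*$ when $i=p$. Hence $o_1,\dots,o_p$ have the unperturbed law. We condition on them from now on, so that the noise has density $\prod_i(1+\Delta_i)$.

\emph{Decoding.} Put $d_i(m)=c_i(m)\one\{o_i=o_i^*\}$ for $i<p$, and let $\hat I$ be the first maximizer of $\sum_id_i(m)$. The list and $I$ keep their original law. Given them, the vectors $d_i$ are independent, with a law depending on $I$ only. The coordinate $I$ has mean $\epsilon/|O|$ and the other coordinates have mean zero. In particular the law $\hat\nu$ of $z_{\hat I}$ is a function of $\nu$ alone.

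A given word $z$ is in the list with probability at most $M\nu_0(z)$. Hoeffding's inequality, a union bound over the wrong indices and \eqref{choicep} give
\[
|\hat\nu(z)-\PP(z_I=z)|\le\epsilon\tau\nu_0(z)/4 .
\]
By symmetry, $\PP(z_I=z)=\nu(z)\E[1/V]$, where $V=\big(f(z)+f(z_2)+\dots+f(z_M)\big)/M$. Since $V\ge1/(4H)$ and $\E|V-1|\le6H/\sqrt M$,
\[
|\PP(z_I=z)-\nu(z)|\le72H^3M^{-1/2}\nu_0(z)\le\epsilon\tau\nu_0(z)/4 .
\]

\emph{The correction.} Let $\mathsf z=z^*$ if $\iota=1$ and $o_p=o_p^*$, and let $\mathsf z=z_{\hat I}$ otherwise. This is a function of the $u_i$ and $o_i$ only. Its conditional law is $(1-\tau)\hat\nu+\tau(1+\psi_{o_p})\nu_0$, which equals $\pi_{\zeta_p}$ if we choose
\[
\psi_o=\frac{\pi_{\zeta_{p-1}o}-(1-\tau)\hat\nu}{\tau\nu_0}-1 .
\]
This function is continuous in $\zeta_{p-1}$ and has $\nu_0$-mean zero. By \eqref{target} and the two estimates above, $|\psi_o|\le\epsilon$.
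\end{proof}

We shall repeat this procedure along the line. Its starting times have to be decided locally.

\begin{lemma}\label{marker}
Let $K\ge4$, and give the times $t\in\Z$ independent uniform labels in $\{1,\dots,K^K\}$. There is a translation-covariant rule deciding, from the labels in $[t-(K+3)p,t)$, whether $t$ is a \emph{start}, with two properties. Starts are always at least $p$ apart. A given interval of length $2p$ contains no start with probability at most $2^K/(K-1)!+(Kp)^2K^{-K}$.
\end{lemma}

\begin{proof}
Call $t$ a peak if its label exceeds all other labels within distance $p$. Let $t^*$ be the last peak before $t+p$. Mark $t$ if $t-Kp\le t^*\le t$ and $t\equiv t^*$ modulo $p$. The starts are the marked times delayed by $2p$.

If $t<t'<t+p$ were both marked, they would have the same $t^*$, which is impossible. Every peak is marked. If $[v,v+2p)$ contains no peak but $[v-(K-1)p,v)$ does, then the time in $[v,v+p)$ congruent to the last such peak is marked.

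It remains to bound the probability that $K-1$ consecutive blocks of length $p$ contain no peak. Two of their labels coincide with probability at most $(Kp)^2K^{-K}$. Otherwise the sequence of block maxima has no interior local maximum, so it first decreases and then increases. This leaves $2^{K-2}$ of the $(K-1)!$ equally likely orders.
\end{proof}

\begin{proposition}\label{aux}
For arbitrarily large $W\ge R$ there are a finite set $U$ with $|U|\le e^{W^2}$, a set of \emph{bad} words in $U^W$ of uniform probability at most $e^{-9\kappa W}$, and continuous probability kernels $h,\hat h$ from $\Omega\times B^W\times U^{[-W,0]}$ to $O$, with the following properties.
\begin{enumerate}
\item[(i)] We have $h=\hat h$ unless $u_{[-W,0)}$ is bad. Changing $\sigma_{\ge0}$ changes $\log\hat h$ by at most $4\theta$. Each of $\log h(\cdot|\sigma,r,u)$ and $\log\hat h(\cdot|\sigma,r,u)$ is within $2\theta$ of $\log P(\cdot|\tilde\sigma,r)$ for some $\tilde\sigma$ with $\tilde\sigma_{<0}=\sigma_{<0}$.
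\item[(ii)] There is a stationary process $(x_t,b_t,u_t,y_t)$ with values in $A\times B\times U\times A$ which evolves as follows. Given all of $y$ and $(x_s,b_s,u_s)_{s<t}$, the symbol $u_t$ is uniform. Given also $u_t$, the pair $(x_t,b_t)$ has law
\[
h\big(\cdot\,|\,\sigma^t,b_{[t-W,t)},u_{[t-W,t]}\big),\qquad \sigma^t:=S^t(x_{<t}\,y_{\ge t}).
\]
\item[(iii)] For every continuous $F$ on $\Omega^2$, the measure $\E[F(x,y);\,\sigma^0\in\cdot\,]$ has a continuous density with respect to $\mu$. This density is strictly positive if $F$ is.
\end{enumerate}
\end{proposition}

\begin{proof}
Take $p,D,U_0$ from Proposition \ref{steer}, with $D$ so large that changing $\sigma_{\ge D}$ changes $\log P$ by at most $\theta$. Put $U=U_0\times\{1,\dots,K^K\}$ and $W=R+D+(K+6)p$, with $K$ large.

At each start $t'$ we run the procedure of Proposition \ref{steer} during the steps $t',\dots,t'+p-1$. On completion, its word $\mathsf z$ is \emph{assigned} to the sites $t'+p+\Lambda$. At time $t$, define $\tilde\sigma$ from $\sigma$ by replacing $\sigma_j$, for $j\ge0$, with the value most recently assigned to the site $t+j$, if there is one. These values are functions of the symbols of the last $W$ steps. Let
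\[
h=P(\cdot|\tilde\sigma,r)(1+\Delta),
\]
where $\Delta$ is the bias of the procedure in progress, evaluated at $(\tilde\sigma,r)$, and $\Delta=0$ if no procedure is in progress.

Call the noise word before time $t$ bad if some interval of length $2p$ in $[t-D-3p,t)$ contains no start. The bound of Lemma \ref{marker} is superexponentially small in $K$, so the conditions on bad words and on $|U|$ hold for large $K$. If the word is not bad, all sites of $[t,t+D)$ have been assigned values. Then $\tilde\sigma_{<D}$ does not depend on $\sigma_{\ge0}$, and changing $\sigma_{\ge0}$ changes $\log h$ by at most $\theta+\log\frac{1+\theta}{1-\theta}\le4\theta$. Put $\hat h=h$ in this case. For bad words, let $\hat h$ be $h$ with $\sigma_{\ge0}$ replaced by a fixed sequence. This proves (i).

For (ii), first sample the labels. Given them, consider the Markov chain which makes a $P$-step at each time and, at the end of each procedure, resamples the spins in $\Lambda$ from $\pi_\zeta$. Both moves preserve $\Pi$. The chain therefore has a version $(\tilde\zeta_t)_{t\in\Z}$ with all marginals equal to $\Pi$. Let $(x_t,b_t)$ be the symbols it emits. Let $y_i$ be the value held at site $i$ at all times $t\le i-D-2p$, before any resampling has reached it. The whole of $y$ is determined by any initial part of the trajectory.

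Given the trajectory, draw the $U_0$-symbols of the different procedures independently, each from its conditional law in Proposition \ref{steer} given the initial state, the emitted symbols and the word $\mathsf z$. At the remaining times draw them uniformly. The resulting process is stationary, and by Proposition \ref{steer} its transitions given the labels are those stated in (ii). The conditional law of $y$ and of the symbols before $t$ involves only labels before $t$. Hence the label at $t$ is also uniform given these data.

For (iii), suppose first that $F$ depends only on the sites in $[-n,n]$, and put $t_1=-n-D-2p$. The state $\tilde\zeta_{t_1}$ has law $\Pi$, independently of the labels. Its configuration agrees with $x$ to the left of site $t_1$, and with $y$ from site $-n$ on. Given this state, each word $x_{[t_1,n]}$ has a positive probability, continuous in the state. Since $\sigma^0$ is obtained by overwriting $[t_1,0)$, formula \eqref{overwrite} proves the claim. For general $F$, use uniform approximation: the density for $F$ is bounded in absolute value by $\|F\|_\infty$ times the density for $1$, and from below by $\min F$ times that density.
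\end{proof}

\section{Restoration of the $g$-measure property: proof}

The kernel $\hat h$ has a small leak, but it needs the extra alphabet $U$, and the change on bad words has spoiled exactness. We now replace the noise by a function of the earlier hidden symbols, and then restore exactness.

Take the objects of Proposition \ref{aux} and put
\[
T=W^4,\qquad L=T+W,\qquad N=\lceil e^{4\kappa W}\rceil,\qquad C_T=e^{25\kappa T}\le|B|^{T/100},\qquad\xi=|B|^{-T/10}.
\]
We write $X\approx Y$ if $X/Y\to1$ as $W\to\infty$, uniformly in all other variables.

Let $\m$ be the uniform product measure on sequences $(b,u)\in(B\times U)^\Z$. For fixed $(x,y)\in\Omega^2$, consider the weights
\[
w_t=|B|\,\hat h\big(x_t,b_t\,|\,\sigma^t,b_{[t-W,t)},u_{[t-W,t]}\big).
\]
Each $w_t$ lies in $[e^{-\kappa},e^\kappa]$ and depends on $(b,u)$ in $[t-W,t]$ only. Any weights with these two properties, some of which may be identically $1$, define a unique finite-range Gibbs measure relative to $\m$. It satisfies the following.
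\begin{enumerate}
\item[(M1)] Its marginal on an interval of length $n$ has $\m$-density between $e^{-2\kappa(n+W)}$ and $e^{2\kappa(n+W)}$.
\item[(M2)] Its marginal on $[-6T,6T]$ changes by a factor $\approx1$ if the weights outside $[-N,N)$ are changed, or if the coordinates to the left of $-N$ are frozen.
\end{enumerate}
For (M1), note that at most $n+W$ weights involve the interval. For uniqueness and (M2), group the sites into blocks of length $W$. The transfer matrices have entries in $[e^{-\kappa W},e^{\kappa W}]$. By Birkhoff's theorem \cite{Bi}, each has an image of diameter at most $4\kappa W$ in Hilbert's projective metric, and contracts this metric by $\tanh(\kappa W)\le1-e^{-2\kappa W}$.

Write $\rho_{x,y}$ for the measure defined by the $w_t$. By the same contraction it depends continuously on $(x,y)$. For a map $\varphi:B^T\to U$, a finite set of times $I$, an interval $V$ and $r\in B^V$, define
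\[
\varphi_t=\varphi(b_{[t-T,t)}),\qquad Y_I=\prod_{t\in I}|U|\,\one\{u_t=\varphi_t\},\qquad f_I(r)=\rho_{x,y}[\,Y_I;\ b_V=r\,].
\]

\begin{lemma}\label{hash}
For large $W$ there is $\varphi$ such that
\[
|f_{I\cup\{s\}}(r)-f_I(r)|\le\xi\,|B|^{-|V|}
\]
for all $(x,y)$, all possibly empty intervals $I,V\subset[-5T,5T]$, all $r\in B^V$, and all $s\in[-5T,5T]\setminus I$ with $V\cap[s-T,s)=\emptyset$.
\end{lemma}

\begin{proof}
Let $d$ be the $\m$-density of $\rho_{x,y}$ on $J=[-6T,5T]$. By (M1), $2/C_T\le d\le C_T/2$. Let $d_I(b)$ be the average of $d(b,u)$ over all $u$ with $u_t=\varphi_t$ for $t\in I$. Then
\[
|B|^{|V|}\big(f_{I\cup\{s\}}(r)-f_I(r)\big)=\E_b\big[d_{I\cup\{s\}}(b)-d_I(b)\big]=:X(\varphi),
\]
where $b$ is uniform on $B^J$ subject to $b_V=r$. We choose the values of $\varphi$ independently and uniformly, and first keep $d,I,V,s,r$ fixed.

Write $v_t=b_{[t-T,t)}$. Call a word $v$ \emph{heavy} if $\PP_b(v_t=v)>|B|^{-T/2}$ for some $t\in I$. There are at most $11T|B|^{T/2}$ heavy words, and we condition on the values of $\varphi$ on them. The word $v_s$ is uniform. For $t\ne s$ it equals $v_t$ with probability $|B|^{-T}$, as one sees by revealing its letters starting from the side of $t$. If $v_s$ is not heavy and differs from all $v_t$, $t\in I$, then averaging over $\varphi(v_s)$ turns $d_{I\cup\{s\}}(b)$ into $d_I(b)$. The conditional mean of $X$ is therefore at most $22TC_T|B|^{-T/2}$ in absolute value.

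Changing $\varphi$ at a word $v$ which is not heavy changes $X$ by at most
\[
c_v=2C_T\,\PP_b\big(v_t=v\text{ for some }t\in I\cup\{s\}\big).
\]
Here $c_v\le22TC_T|B|^{-T/2}$ and $\sum_vc_v\le22TC_T$. McDiarmid's inequality \cite{McD} bounds the probability of a deviation $a$ from the mean by $2\exp(-2a^2/\sum c_v^2)$. For large $W$ this gives
\begin{equation}\label{conc}
\PP\big(|X|>2|B|^{-T/8}\big)\le\exp\big(-|B|^{T/5}\big).
\end{equation}

To treat all $(x,y)$ at once, we use the Markov property. It writes $d$ as the product of the weights inside $J$, two boundary factors and a constant. These are at most $12T$ factors. Each depends on at most $W+1$ consecutive coordinates and has logarithm bounded by $12\kappa T$. Round these logarithms to multiples of $|B|^{-T}$. This changes $X$ by $O(TC_T|B|^{-T})$, and \eqref{conc} still applies to the rounded function, which is at most $C_T$. The number of rounded functions is at most
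\[
\big(30\kappa T|B|^T\big)^{12T(|B||U|)^{W+1}}=\exp\exp O(W^3).
\]
There are $e^{O(T)}$ choices of $I,V,s,r$. Since $T=W^4$, a union bound in \eqref{conc} finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
Fix $\varphi$ as in Lemma \ref{hash}.

\emph{Step 1: consistent laws for the hidden symbols.} Let $f^t$ be the measure $f_I$ with $I=[t-4T,t+4T]$ and $V=[t-L,t]$. Adding the points of $I$ one at a time in Lemma \ref{hash}, with $V$ empty, shows that its mass is $1+O(T\xi)$. Let $\bar f^t$ be its normalization.

Let $E_t$ be the marginal of $\bar f^{t-1}$ on $[t-L,t)$ minus that of $\bar f^t$. The two intervals $I$ involved differ only at their endpoints, so Lemma \ref{hash} applies. It shows that $E_t$, which has mass zero, has density $O(TC_T\xi)$ with respect to the uniform law. Extend $E_t$ to the right by independent uniform symbols, and define
\[
F_t=\bar f^t+\sum_{j\ge0}E_{t-j}\big|_{[t-L,t]} .
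\]
The terms with $j\ge L$ vanish. The density of $f^t$ is at least $1/C_T$, and $T^2C_T^2\xi\to0$. Hence $F_t$ is a strictly positive probability on $B^{[t-L,t]}$ with $F_t\approx f^t$. It is a continuous, translation-covariant function of $(x,y)$. On $[t-L,t)$ the difference $F_t-F_{t-1}$ equals $\bar f^t-\bar f^{t-1}+E_t=0$, so
\begin{equation}\label{consistent}
F_t\text{ and }F_{t-1}\text{ have the same marginal on }[t-L,t).
\end{equation}

\emph{Step 2: the new transducer.} Let $(x,y)$ be the process of Proposition \ref{aux}. For $r\in B^L$ and $(a,b)\in O$, let $Q(\sigma,r,a,b)$ be the continuous $\mu$-density of
\[
\E\big[\one\{x_0=a\}F_0(rb);\ \sigma^0\in\cdot\,\big].
\]
Put $q'=\sum_{a,b}Q>0$ and $P'=Q/q'$.

Thus, if $b_{[-L,0]}$ is drawn from $F_0$ given $(x,y)$, the state $(\sigma^0,b_{[-L,0)})$ has density $q'$, and $P'$ is the conditional law of $(x_0,b_0)$ given this state. The next state is $(\sigma^1,b_{(-L,0]})$. By \eqref{consistent} and stationarity it has the same law. So $q'$ is an invariant density for $P'$.

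\emph{Step 3: identification of the kernel.} We claim that
\begin{equation}\label{claim}
P'(o|\sigma,r)\approx\hat h\big(o\,|\,\sigma,r_{[-W,0)},(\varphi_t)_{-W\le t\le0}\big).
\end{equation}
The values $\varphi_t$ on the right are functions of $r$, because $L=T+W$.

For $n\in\{0,N\}$ let $\hat Z_n=\m\big[\prod_{-N\le t<n}w_t\big]$, and define $Z_n$ in the same way with $h$ in place of $\hat h$. The two products agree unless one of at most $2N$ noise words is bad. By (M1), this event has probability at most $2Ne^{4\kappa W}e^{-9\kappa W}\to0$ under either of the two weighted measures. Hence $Z_n\approx\hat Z_n$.

By Proposition \ref{aux}(ii), the probability of $x_{[0,N)}$ given $x_{<0}$, $y$ and $(b,u)_{<-N}$ is the ratio $Z_N/Z_0$, computed with $(b,u)_{<-N}$ frozen. This ratio is the expectation of a positive function of $(b,u)_{[-W,0)}$ under the weights on $[-N,0)$. By (M2),
\[
\PP\big(x_{[0,N)}\,|\,x_{<0},y\big)\approx Z_N/Z_0\approx\hat Z_N/\hat Z_0 .
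\]
With $I=[-4T,4T]$, Step 1 and (M2) also give
\[
F_0(rb)\approx\hat Z_N^{-1}\,\m\Big[Y_I\prod_{-N\le t<N}w_t;\ b_{[-L,0]}=rb\Big].
\]
When we multiply the last two displays, $\hat Z_N$ cancels. Setting $x_0=a$, we obtain
\[
\E\big[\one\{x_0=a\}F_0(rb)\,|\,x_{<0},y\big]\approx\hat Z_0^{-1}\sum_{x_1,\dots,x_{N-1}}\m\Big[Y_I\prod_{-N\le t<N}w_t;\ b_{[-L,0]}=rb\Big].
\]

Now eliminate the times $t=N-1,\dots,1$ in turn. Summing over $x_t$ and averaging over $b_t$ replaces $w_t$ by $1$, since $\hat h$ is a probability kernel. Averaging over $u_t$ then removes the corresponding factor of $Y_I$, if there is one. What remains is the right side of \eqref{claim} at $o=(a,b)$, multiplied by a quantity independent of $(a,b)$. Average over $y_{<0}$ given $\sigma^0$ and normalize. This gives \eqref{claim} almost everywhere, and by continuity everywhere.

In particular $P'$ is strictly positive, so it is an exact transducer. By \eqref{claim} and Proposition \ref{aux}(i), it has the required properties for large $W$, with $5\theta$ in place of $\theta$. As $\theta$ was arbitrary, the lemma follows.
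\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Start from $P_0$, and obtain $P_n$ from $P_{n-1}$ by Lemma \ref{key} with $\theta=2^{-n}$. This is allowed, because
\[
|\log(|B|P_n)|\le\log(1/\delta)+1\le\kappa-1
\]
at every stage. We have $\lambda(P_n)\le2^{-n}$ for $n\ge1$, and
\[
\|\log P_n-\log P_{n-1}\|_\infty\le\lambda(P_{n-1})+2^{-n}.
\]
Hence $\log P_n$ converges uniformly. The limiting kernel $g$ is continuous, strictly positive and independent of $\sigma_{\ge0}$. It is a $g$-function on $A\times B$.

Let $\mu\in\G(\gamma)$ be ergodic. Run the chain of $P_n$ in the normalized invariant measure associated with $\mu$, and let $\nu_n$ be the stationary law of the emitted symbols. Under $\nu_n$, the law of the past spins is absolutely continuous with respect to their law under $\mu$. By the ergodic theorem, the marginal of $\nu_n$ on $A^\Z$ is $\mu$. The one-sided conditional probabilities of $\nu_n$ are averages of $P_n$ over $\sigma_{\ge0}$, so they converge uniformly to $g$. Any weak limit point of $(\nu_n)$ is therefore a $g$-measure with marginal $\mu$.

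The marginals of $g$-measures form a compact convex set, and the extreme points of $\G(\gamma)$ are ergodic \cite[Theorem 14.15]{Ge}. So every element of $\G(\gamma)$ is such a marginal.

Conversely, by uniform continuity of $\log g$, the probabilities which two $g$-measures give to a word of length $n$ have ratio $e^{o(n)}$, uniformly in the word. The same then holds for their marginals. The marginal of any $g$-measure thus has zero relative entropy density with respect to an element of $\G(\gamma)$. For a continuous specification, a translation-invariant measure with this property belongs to $\G(\gamma)$ \cite[Theorem 15.37]{Ge}.
\end{proof}

\section{Discontinuity at every past: proof}

We turn to Theorem \ref{nowhere}. The notation of this section is independent of Sections 3 and 4, and the constants in $O(\cdot)$ are absolute. Let $A=\{-1,1\}$ and assume $\varepsilon\le1/2$. Then each spin takes a given value with conditional probability at most $3/4$.

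The interaction is a sum of levels. Each term reads a message from a set of sites, its \emph{gate}. If the key contained in the message matches the spins in an interval, its \emph{lock}, the term applies a small potential to a \emph{target}. A fluctuating lock is almost never matched, and this gives uniqueness. A lock lying in a frozen past can be matched on purpose. Level $k+1$ can then write the messages of level $k$, so that an influence descends from the far future to the origin.

\subsection{The interaction}

We construct symmetric intervals $W_k\subset U_k$, finite sets $Z_k\subset[0,\infty)$, numbers $\varepsilon_k,\eta_k>0$, and finite sets $\F_k\ni0$ of functions on $A^{W_k}$ bounded by $\varepsilon_k/(8|W_k|)$. Start with
\[
W_1=U_1=Z_1=\{0\},\qquad\varepsilon_1=\varepsilon/2,\qquad\F_1=\{0,\pm\varepsilon_1\sigma_0/8\},
\]
and let $\eta_1$ be a sufficiently small multiple of $\varepsilon_1$. Write $\Xi_k$ for the finite-range interaction formed by the levels below $k$, with $\Xi_0=\Xi_1=0$. Given the data of index $k$, make the following choices in order.

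\begin{enumerate}
\item Take $W_{k+1}\supset Z_k+U_k+W_k$ and $\varepsilon_{k+1}=\min(\varepsilon_k/2,\eta_k/|U_k|)$.

\item Let $\rho$ be the marginal on $W_{k+1}$ of the Gibbs measure of $\Xi_k$, and let $\bar m$ be its magnetization. For $s\in A^{W_{k+1}}$ and small $c>0$,
\[
\rho_s(\sigma)=\rho(\sigma)+c\,2^{-|W_{k+1}|}\sum_js(j)\sigma_j
\]
is a probability under which $\sigma_j$ has mean $\bar m+cs(j)$. Let $\F_{k+1}$ consist of $0$ and the functions $\log(\rho_s/\rho)$, with $c$ small enough for the required bound.

\item Choose an integer $n$ and $\eta_{k+1}\le\eta_k/2$ so that $(1/n+\eta_{k+1})/c^2$ is at most a sufficiently small absolute multiple of $\eta_k/|U_k|$.

\item Let $U_{k+1}$ contain all sites within the range of $\Xi_k$ from $W_{k+1}$. Take it so large that, for $\Xi_k$, boundary conditions outside $U_{k+1}$ change the marginal on $W_{k+1}$ by at most $\eta_{k+1}$ in total variation. Require this also when the spins to the right of $0$ are frozen.

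\item Choose $r$ with $(3/4)^r|U_{k+1}|\le\eta_{k+1}$. A \emph{message} is a triple
\[
(i,w,f)\in[1,m]\times A^r\times(\F_k-\F_k).
\]
Encode the messages by words in $A^{n'}$ which pairwise differ in at least a quarter of their places. A greedy choice achieves this with $n'$ of the order of the logarithm of the number of messages. We can therefore fix $m$ so that $(r+nn')|U_{k+1}|/m\le\eta_{k+1}$.
\end{enumerate}

Put $d=3|U_{k+1}|$. A lock is an interval of $r$ sites. A gate is an arithmetic progression of $nn'$ sites with step $md$, divided into $n'$ groups of $n$ sites. To read a gate, take the sign of $\sum(\sigma_j-\bar m)$ in each group and pass to the nearest codeword, breaking ties by a fixed rule.

Place, from left to right, a lock $L^-$, a gate $\Gamma^-$, the lock $L^+=[-r,0)$, the targets $id+W_k$ for $1\le i\le m$, and a gate $\Gamma^+$. The first two gaps should exceed $2md$. The gap before $\Gamma^+$ should exceed three times the diameter of everything to its left. When $\Gamma^\pm$ shows the message $(i,w,f)$, set
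\[
\Psi^\pm(\sigma)=\frac1m\,\one\{\sigma_{L^\pm}=w\}\,f(\sigma_{id+W_k}),
\]
except that $\Psi^-=0$ if $f\notin\F_k$. Level $k$ consists of all translates of $\Psi^+$ and $\Psi^-$. Finally, let $Z_{k+1}=\Gamma^+-\{d,2d,\dots,md\}$. Its points are at least $d$ apart.

Each term involves at most $2m|W_k|$ sites and is bounded by $\varepsilon_k/(4m|W_k|)$. Level $k$ thus has norm at most $\varepsilon_k$, and the sum $\Phi$ of all levels has norm at most $\varepsilon$.

\subsection{Free and frozen locks}

Consider a Gibbs measure of $\Phi$, possibly with some spins frozen, and a set $\Lambda$ of at most $2|U_{k+1}|$ free sites. We measure a part of the Hamiltonian in $\Lambda$ by its supremum norm over $\sigma_\Lambda$, averaged over the outside configuration. Removing a part of size $\eta$ changes the law of $\sigma_\Lambda$ by $O(\eta)$. Each of the following parts has size $O(\eta_{k+1})$.
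\begin{enumerate}
\item[(a)] The levels above $k+1$, by the choice of $\varepsilon_{k+2}$.
\item[(b)] The terms of level $k$ whose lock or gate meets $\Lambda$, by the choice of $m$.
\item[(c)] The other terms of level $k$ whose lock is free. Such a term vanishes unless its key matches its lock. That event is determined outside $\Lambda$ and has probability at most $(3/4)^r$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{nowhere}]
\emph{Uniqueness and the mirror image.} Take $\Lambda=U_{k+1}$, and apply (b) and (c) to both levels $k$ and $k+1$. Together with (a), this shows that the Hamiltonian in $\Lambda$ is that of $\Xi_k$, up to size $O(\eta_{k+1})$. By choice 4, any two Gibbs measures agree on $W_{k+1}$ up to $O(\eta_{k+1})$. Letting $k\to\infty$ proves uniqueness.

The same argument applies on $(-\infty,0]$ with arbitrary frozen spins to the right, since every lock lies to the left of its targets. So the Gibbs measure on this half-line is unique. By compactness it depends continuously on the frozen spins. It is a version of the conditional law of $\mu$ given those spins, and hence the mirror image of $\mu$ is a $g$-measure.

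\emph{Choice of a remote past.} Fix a past $\omega$ and a large $K$, and freeze the spins in $U_{K+1}\cap(-\infty,0)$ to $\omega$. Call the translates of level $k$ by
\[
t=j-id,\qquad j\in W_{k+1},\quad 1\le i\le m,
\]
\emph{useful}. They include all terms of level $k$ having a target that meets $Z_k+U_k$. For $k<K$, their locks and their left gates are frozen.

We assign functions $f_z\in\F_k$ to the points $z\in Z_k$, successively for $k=1,\dots,K$. Begin with either of the choices $f_0=\pm\varepsilon_1\sigma_0/8$. At level $k$, put $f_j=0$ for $j\notin Z_k$.

Let $k<K$ and let $t=j-id$ be useful. The translate of $\Psi^-$ applies a known potential $f^-_t/m$ to $j+W_k$, with $f_t^-\in\F_k$ possibly zero. Its other targets are disjoint from $W_{k+1}$. For the right gate of this translate we \emph{prescribe} the message $(i,w,f_j-f_t^-)$, where $w$ is the frozen content of its lock. If all these gates show their prescribed messages, the useful terms together apply exactly $f_j$ to each $j+W_k$.

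The sites of these right gates are the points $z+j$ with $z\in Z_{k+1}$ and $j\in W_{k+1}$, each occurring once. Let $s_z(j)$ be the letter of the prescribed codeword belonging to the group of $z+j$. Define $f_z=\log(\rho_{s_z}/\rho)\in\F_{k+1}$.

At level $K$ we freeze, in addition, the left locks and left gates of the useful translates. We choose their spins so that the gates show the messages $(i,w,f_j)$ with matching keys. By the choice of $d$ and of the gaps, these sites lie to the left of $U_{K+1}$, and the right locks of the useful translates remain free. Let $\nu$ be $\mu$ conditioned on all the frozen spins, which are finitely many.

\emph{Descent.} We show by downward induction that, for $2\le k\le K$ and distinct $z,z'\in Z_k$,
\begin{equation}\label{pair}
\text{the law of }(\sigma_{z+W_k},\sigma_{z'+W_k})\text{ under }\nu\text{ is within }O(\eta_k)\text{ of }\rho_{s_z}\otimes\rho_{s_{z'}}.
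\end{equation}

First note a consequence of \eqref{pair}. The sites of a useful right gate of level $k-1$ lie in distinct windows $z+W_k$. By Chebyshev's inequality, each of its letters is wrong with probability $O((1/n+\eta_k)/c^2)$, where $n$ and $c$ are those of level $k-1$. A wrong message requires at least one eighth of the letters to be wrong. By Markov's inequality and choice 3, the gate shows its prescribed message except with probability at most $\eta_{k-1}/|U_{k-1}|$. In particular, the constants do not accumulate along the induction.

To prove \eqref{pair}, take $\Lambda=(z+U_k)\cup(z'+U_k)$. The levels above $k$ have size $O(\eta_k)$, by (a). So does level $k-1$, by (b) and (c), because its terms with a target meeting $\Lambda$ have their locks at positive sites.

Level $k$ contributes $f_z+f_{z'}$, up to terms not depending on $\sigma_\Lambda$ and an error of size $O(\eta_k)$. For $k=K$ this follows from (b), (c) and the frozen left gates. For $k<K$ it follows from (b) and the induction hypothesis: the terms meeting $\Lambda$ have total norm at most $2|U_k|$, and each useful one carries a wrong message with probability at most $\eta_k/|U_k|$.

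What remains is $\Xi_{k-1}$, which does not couple the two parts of $\Lambda$. Choice 4 and the definition of $f_z,f_{z'}$ now give \eqref{pair}.

For $k=1$, the same argument with $\Lambda=\{0\}$ yields
\[
\nu[\sigma_0]=\pm\tanh(\varepsilon_1/8)+O(\eta_1).
\]
Since $K$ is arbitrary, every neighborhood of $\omega$ contains two cylinder sets of pasts on which the conditional means of $\sigma_0$ differ by at least $\tanh(\varepsilon_1/8)$. No version of the conditional probability can be continuous at $\omega$.
\end{proof}

\section{Final remarks and open questions}

The obstruction found in \cite{BEEL} can thus be present at every past, and yet it can always be removed by enlarging the alphabet. One-block factors can be composed, so Theorem \ref{main} also covers all single-site coarse-grainings of Gibbs measures, including those that are not Gibbs.

We have not shown that the projection from $g$-measures to Gibbs measures can be made injective. In particular, we do not know whether a unique Gibbs measure always lifts to a $g$-function with a unique $g$-measure.

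The size of $B$ is dictated by the crude density bounds of Section 4, while the information to be transmitted has zero rate by \eqref{surface}. It is natural to ask whether one hidden bit per site is enough. For Dyson models one would also like to know the best possible modulus of continuity of $g$.

The terms used for Theorem \ref{nowhere} involve unboundedly many spins, and we obtain no power-law decay for them. Our argument does not decide whether the same behavior occurs for a pair interaction.

\end{document}
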